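\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cV}{{\mathcal V}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Noncommutative domains, universal models, and Beurling pairs}
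\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let ${\bf W}^{(f)}$ and ${\bf W}^{(g)}$ be the weighted left creation operators associated with two free power series $f$ and $g$. Popescu proved that, when the domain of $g$ is regular and contains the pure part of the domain of $f$, every invariant subspace of ${\bf W}^{(f)}\otimes I$ is the range of a partial isometry intertwining the two models. We determine all the pairs $(f,g)$ for which this conclusion holds. The criterion is a system of linear matrix inequalities, one for each word, built from the coefficients of $f$ and $g^{-1}$. It needs no regularity or admissibility, and it also applies to diagonal reproducing kernels. We exhibit pairs which satisfy it although no combination of regular domains accounts for them. We also prove that the Beurling theorem can hold up to any prescribed finite multiplicity and fail at a larger one.
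\end{abstract}

\maketitle

\section*{Contents}
{\it

\quad Introduction
\begin{enumerate}
\item[1.] Universal models and profiles of invariant subspaces
\item[2.] Characterization of Beurling pairs
\item[3.] Regular domains and radial weights
\item[4.] Beurling pairs not arising from regular domains
\item[5.] Multiplicity in the Beurling theorem
\end{enumerate}

\quad References

}

\section*{Introduction}

The theorem of Beurling, Lax, and Halmos \cite{Be}, \cite{La}, \cite{Ha} describes the invariant subspaces of a shift as ranges of inner multipliers. It was carried over to the full Fock space $F^2(H_n)$ by Popescu \cite{Po1} and Davidson--Pitts \cite{DP}, to complete Pick spaces by McCullough--Trent \cite{MTr}, and to regular noncommutative domains in \cite{Po2}. For other spaces one allows the multiplier to act from a second space. Sufficient conditions for such a representation were found by Ball--Bolotnikov \cite{BB}, Sarkar \cite{Sa}, Clou\^atre--Hartz--Schillo \cite{CHS}, and others.

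Let $\FF_n^+$ be the free semigroup with generators $g_1,\ldots,g_n$ and identity $g_0$. Consider two series in noncommuting indeterminates, with strictly positive coefficients and constant term $1$, and the inverse of the second one:
$$
f=\sum_\alpha b_\alpha Z_\alpha,\qquad g=\sum_\alpha c_\alpha Z_\alpha,\qquad g^{-1}=\sum_\alpha a_\alpha Z_\alpha .
$$
We assume that the associated weighted left creation operators $W_i^{(f)}$, $W_i^{(g)}$ are bounded. We call $(f,g)$ a {\it Beurling pair} if, for every Hilbert space $\cK$, every subspace of $F^2(H_n)\otimes\cK$ invariant under the operators $W_i^{(f)}\otimes I_\cK$ is the range of a partial isometry $\Psi:F^2(H_n)\otimes\cD\to F^2(H_n)\otimes\cK$ with
$$
\Psi(W_i^{(g)}\otimes I_\cD)=(W_i^{(f)}\otimes I_\cK)\Psi,\qquad i\in\{1,\ldots,n\}.
$$
Popescu's invariant subspace theorem \cite[Theorem 2.4]{Po4} concerns the admissible series of \cite{Po3} and their domains $\cD_{f^{-1}}$, $\cD_{g^{-1}}$. It says that $(f,g)$ is a Beurling pair if $g$ is regular, that is, $a_\alpha\le0$ for $\alpha\neq g_0$, and $\cD^{pure}_{f^{-1}}\subset\cD^{pure}_{g^{-1}}$. The present paper replaces these hypotheses with a necessary and sufficient condition.

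The closest earlier work is that of Luo, McCullough, and Tsikalas \cite{LMT}, who study the same property for pairs of holomorphic kernels in commuting variables, under the name of BLH pairs (see also \cite{GLTZ}). For {\it strongly regular} pairs they show that it is equivalent to a von Neumann type implication, to a Leech type property, and to an Agler decomposition of the reciprocal kernel in terms of contractive multipliers. Strong regularity includes conditions on the Taylor spectrum, the continuation of the reciprocal kernel across the boundary, and a dilation property. They make the criterion explicit in several cases, among them the disc when the shift is a contraction. A coefficient criterion for a different property, the complete Pick property of diagonal pairs, is due to McCullough and Tsikalas \cite{MTs}.

In Section 1, we attach to each invariant subspace certain families of numbers, called profiles, and show how to construct invariant subspaces with a prescribed profile from positive matrices.

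In Section 2, we prove the main result (Theorem \ref{main}). Write $\beta\le\gamma$ if $\gamma=\beta\sigma$ for some $\sigma$, and in this case put $\beta^{-1}\gamma:=\sigma$. {\it Then $(f,g)$ is a Beurling pair if and only if there are real numbers $\lambda_{\beta,\gamma}$, $\beta\le\gamma$, such that}
$$
\sum_{\beta\le\gamma}\lambda_{\beta,\gamma}=a_\gamma\quad\text{\it for every }\gamma,\qquad
\sum_{\beta\le\gamma\le\omega}\lambda_{\beta,\gamma}\,b_{\gamma^{-1}\omega}\,t_\beta t_\gamma\ge0\quad\text{\it for every }\omega\text{ \it and all real }t_\beta.
$$
The first sum runs over $\beta$, and the second is a quadratic form in $|\omega|+1$ variables. We know of no earlier characterization of Beurling pairs in the noncommutative setting. The proof also covers commuting variables. For diagonal kernels with positive coefficients, it gives a criterion in terms of Taylor coefficients, together with versions of the von Neumann and Agler conditions of \cite{LMT}, with no regularity hypotheses. Non-diagonal kernels, which \cite{LMT} allows, are not treated here.

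In Section 3, we recover Popescu's theorem and show that his inclusion of domains is necessary. We also prove that, for radial weights, the Beurling property depends neither on the number of variables nor on whether they commute.

Section 4 contains an explicit Beurling pair, with $g^{-1}$ a cubic polynomial, which cannot be obtained from regular domains even by taking sums and limits. Beurling pairs with no intermediate complete Pick kernel were first constructed in \cite{LMT}.

In the last section, we show that for all $m,n\geq1$ there is a pair of admissible series for which the Beurling theorem holds in $F^2(H_n)\otimes\CC^m$ and fails at some larger finite multiplicity (Theorem \ref{mult}). This cannot happen when $f=g$, where multiplicity one decides the matter. To our knowledge the result is new even for $m=n=1$.

\section{Universal models and profiles of invariant subspaces}

In this section, we fix the notation and reduce the representation of an invariant subspace to a family of scalar inequalities.

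To treat free and commuting variables together, we let $\Gamma$ be a unital semigroup with left and right cancellation, generated by $g_1,\ldots,g_n$, and with a length function such that $|\alpha\beta|=|\alpha|+|\beta|$ and $|g_i|=1$. The main case is $\Gamma=\FF_n^+$. Other examples are $\ZZ_+^n$ and finite products of free semigroups. The identity is $g_0$, and $\Gamma_N:=\{\alpha:|\alpha|\le N\}$ is a finite set. We use the partial order $\beta\le\gamma$ and the symbol $\beta^{-1}\gamma$ of the Introduction.

Formal series $p=\sum_{\alpha\in\Gamma}p_\alpha Z_\alpha$ are multiplied by the rule $Z_\alpha Z_\beta=Z_{\alpha\beta}$, and $p\ge0$ means that $p_\alpha\ge0$ for all $\alpha$. A {\it $\Gamma$-tuple} is an $n$-tuple $X$ of bounded operators such that $g_i\mapsto X_i$ extends to a unital homomorphism $\alpha\mapsto X_\alpha$ on $\Gamma$. Let $\cF:=\ell^2(\Gamma)$, with orthonormal basis $\{e_\alpha\}$. For $\Gamma=\FF_n^+$, this is $F^2(H_n)$.

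\begin{definition}
We call $f=\sum b_\alpha Z_\alpha$ a weight series if $b_{g_0}=1$, all $b_\alpha>0$, and $\sup_{\alpha,i}b_\alpha/b_{g_i\alpha}<\infty$. Its universal model is the $\Gamma$-tuple on $\cF$ given by
$$
W_i^{(f)}e_\alpha:=\sqrt{b_\alpha/b_{g_i\alpha}}\;e_{g_i\alpha}.
$$
We call $f$ regular if $1-f^{-1}\ge0$.
\end{definition}

A weight series on $\FF_n^+$ is {\it admissible} in the sense of \cite{Po3} when its coefficients grow at most exponentially and the operators $\sum_{|\alpha|\le N}(f^{-1})_\alpha W^{(f)}_\alpha W_\alpha^{(f)*}$ are uniformly bounded. We do not assume this. For $\Gamma=\ZZ_+^n$, the unitary $e_\alpha\mapsto\sqrt{b_\alpha}z^\alpha$ identifies the model with multiplication by the coordinates on the space with kernel $\sum b_\alpha z^\alpha\bar w^\alpha$.

From now on, $f=\sum b_\alpha Z_\alpha$ and $g=\sum c_\alpha Z_\alpha$ are weight series and $g^{-1}=\sum a_\alpha Z_\alpha$. We write $W_i$ for $W_i^{(f)}$ and $V_i$ for $W_i^{(g)}$, and keep the same letters for their tensor products with identity operators. An {\it invariant subspace} is a closed subspace of some $\cF\otimes\cK$ which is invariant under $W_1,\ldots,W_n$.

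Set $k_\omega:=\sqrt{b_\omega}\,e_\omega$. A {\it polynomial vector} is a finite sum $x=\sum_\omega k_\omega\otimes x^\omega$ in $\cF\otimes\cK$. For such a vector and any real series $p$, we have
\begin{equation}\label{back}
W_\alpha^*x=\sum_\tau k_\tau\otimes x^{\alpha\tau},\qquad
\sum_\alpha p_\alpha\|W_\alpha^*x\|^2=\sum_\omega(pf)_\omega\|x^\omega\|^2 .
\end{equation}
The same formulas hold for $V$, with $g$ and $k'_\omega:=\sqrt{c_\omega}\,e_\omega$ in place of $f$ and $k_\omega$.

\begin{definition}
An invariant subspace $\cM\subset\cF\otimes\cK$ is $g$-representable if it is the range of a partial isometry $\Psi:\cF\otimes\cD\to\cF\otimes\cK$, for some Hilbert space $\cD$, such that $\Psi V_i=W_i\Psi$ for all $i$. The pair $(f,g)$ is a Beurling pair if all invariant subspaces are $g$-representable. It is an $m$-Beurling pair if this holds whenever $\dim\cK\le m$.
\end{definition}

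A {\it profile} of $\cM$ is a family
$$
u_\alpha=\|P_\cM W_\alpha^*x\|^2,\qquad\alpha\in\Gamma,
$$
where $x$ is a polynomial vector. Profiles are finitely supported, so $\langle p,u\rangle:=\sum p_\alpha u_\alpha$ is defined for every real series $p$. Since $\cM^\perp$ is invariant under $W_\alpha^*$, the tuple $T=W|_\cM$ satisfies
\begin{equation}\label{restr}
T_\alpha^*P_\cM=P_\cM W_\alpha^*P_\cM=P_\cM W_\alpha^* .
\end{equation}

The next proposition is the usual Berezin kernel construction (compare \cite{Ag1}, \cite{Po4}). Applying it to polynomial vectors removes all questions of convergence.

\begin{proposition}\label{single}
An invariant subspace $\cM$ is $g$-representable if and only if $\langle g^{-1},u\rangle\ge0$ for every profile $u$ of $\cM$.
\end{proposition}

\begin{proof}
Suppose that $\Psi$ represents $\cM$, so that $\Psi\Psi^*=P_\cM$. Let $x$ be a polynomial vector and $y:=\Psi^*x$. Then $V_\alpha^*y=\Psi^*W_\alpha^*x$ vanishes for large $|\alpha|$, so $y=\sum k'_\omega\otimes y^\omega$ is a polynomial vector. Moreover, $u_\alpha=\|V_\alpha^*y\|^2$. Relation \eqref{back} for $V$ gives $\langle g^{-1},u\rangle=\|y^{g_0}\|^2\ge0$.

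Conversely, suppose that the Hermitian form $q(x):=\sum_\alpha a_\alpha\|P_\cM W_\alpha^*x\|^2$ is nonnegative on polynomial vectors. Let $\cD$ be the Hilbert space obtained from $q$ by separation and completion, and let $[x]$ be the class of $x$. Define $Ux:=\sum_\beta k'_\beta\otimes[W_\beta^*x]$. Since $gg^{-1}=1$,
$$
\|Ux\|^2=\sum_{\beta,\alpha}c_\beta a_\alpha\|P_\cM W_{\beta\alpha}^*x\|^2=\|P_\cM x\|^2 .
$$
Hence $U$ extends to a bounded operator with $U^*U=P_\cM$. By \eqref{back}, $V_i^*U=UW_i^*$. Thus $\Psi:=U^*$ has the required properties.
\end{proof}

Now we construct profiles. Fix $N$, and let $\cV_N$ be the real vector space of all families $G=(G^\omega)_{\omega\in\Gamma_N}$, where $G^\omega$ is a real symmetric matrix indexed by $\{\beta:\beta\le\omega\}$. We call $G$ {\it positive} if every block $G^\omega$ is positive semidefinite. For $\beta\le\gamma$ in $\Gamma_N$, put
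$$
\ell_{\beta,\gamma}(G):=\sum_{\omega\in\Gamma_N,\ \omega\ge\gamma}b_{\gamma^{-1}\omega}\,G^\omega_{\beta,\gamma},
$$
and define
$$
\cE_N:=\{G\in\cV_N:\ \ell_{\beta,\gamma}(G)=\ell_{\gamma,\gamma}(G)\text{ whenever }\beta\le\gamma\}.
$$

\begin{proposition}\label{realize}
Let $G\in\cE_N$ be positive. Set $u_\gamma:=\ell_{\gamma,\gamma}(G)$ for $|\gamma|\le N$, and $u_\gamma:=0$ otherwise. Then $u$ is a profile of an invariant subspace of finite codimension in $\cF\otimes\cK$, where $\dim\cK=\sum_\omega\rank G^\omega$.
\end{proposition}

\begin{proof}
Write $G^\omega_{\beta,\gamma}=\langle\eta^\omega_\beta,\eta^\omega_\gamma\rangle$, with vectors in a Hilbert space $\cK_\omega$ of dimension $\rank G^\omega$. Let $\cK:=\bigoplus_\omega\cK_\omega$, and put $\eta_\beta^\omega:=0$ for $|\omega|>N$. Define
$$
x_\beta:=\sum_\tau k_\tau\otimes\eta_\beta^{\beta\tau},\qquad\beta\in\Gamma .
$$
By \eqref{back},
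$$
\langle W_\sigma^*x_\beta,x_\gamma\rangle=\sum_\tau b_\tau\langle\eta_\beta^{\beta\sigma\tau},\eta_\gamma^{\gamma\tau}\rangle .
$$
If $\beta\sigma\ne\gamma$, then $\beta\sigma\tau\neq\gamma\tau$ for all $\tau$, and the sum vanishes because the spaces $\cK_\omega$ are mutually orthogonal. If $\beta\sigma=\gamma$, the sum equals $u_\gamma$, since $G\in\cE_N$. So the inner product depends only on $\beta\sigma$ and $\gamma$. Consequently, every $x_\gamma$ is orthogonal to
$$
\cN:=\Span\{W_\sigma^*x_\beta-x_{\beta\sigma}:\ \beta,\sigma\in\Gamma\}.
$$
This space is finite dimensional. It is invariant under each $W_i^*$, because
$$
W_i^*(W_\sigma^*x_\beta-x_{\beta\sigma})=(W_{\sigma g_i}^*x_\beta-x_{\beta\sigma g_i})-(W_i^*x_{\beta\sigma}-x_{\beta\sigma g_i}).
$$
Hence $\cM:=\cN^\perp$ is an invariant subspace. Since $x_\gamma\in\cM$ and $W_\gamma^*x_{g_0}-x_\gamma\in\cN$, we obtain $\|P_\cM W_\gamma^*x_{g_0}\|^2=\|x_\gamma\|^2=u_\gamma$.
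\end{proof}

\section{Characterization of Beurling pairs}

This section contains the main result. Items (iv) and (v) below are modeled on conditions from \cite{LMT}, and the use of a separation argument to produce positivity certificates goes back to Agler \cite{Ag2}. What allows us to dispense with regularity is Proposition \ref{realize}, which turns finite-dimensional data directly into an invariant subspace.

We use Krein's extension theorem in the following form. Let $C$ be a convex cone in a finite-dimensional real vector space, and let $\cE$ be a subspace containing an interior point of $C$. Then every linear functional on $\cE$ which is nonnegative on $\cE\cap C$ has a linear extension which is nonnegative on $C$.

\begin{theorem}\label{main}
Let $f=\sum b_\alpha Z_\alpha$ and $g$ be arbitrary weight series, and let $g^{-1}=\sum a_\alpha Z_\alpha$. The following statements are equivalent.
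\begin{enumerate}
\item[(i)] $(f,g)$ is a Beurling pair.
\item[(ii)] For every $m$, each invariant subspace of finite codimension in $\cF\otimes\CC^m$ is $g$-representable.
\item[(iii)] There are real numbers $\lambda_{\beta,\gamma}$, $\beta\le\gamma$, such that
\begin{equation}\label{col}
\sum_{\beta:\,\beta\le\gamma}\lambda_{\beta,\gamma}=a_\gamma,\qquad\gamma\in\Gamma,
\end{equation}
and, for every $\omega\in\Gamma$ and all real $t=(t_\beta)_{\beta\le\omega}$,
\begin{equation}\label{form}
q_\omega(t):=\sum_{\beta\le\gamma\le\omega}\lambda_{\beta,\gamma}\,b_{\gamma^{-1}\omega}\,t_\beta t_\gamma\ge0 .
\end{equation}
\item[(iv)] For every $N$, there are a row $Q$ and a square matrix $\Phi$, both with polynomial entries, such that $\|\Phi(W)\|\le1$ and, for every $\Gamma$-tuple $X$,
$$
\sum_{|\alpha|\le N}a_\alpha X_\alpha X_\alpha^*=Q(X)\big(I-\Phi(X)\Phi(X)^*\big)Q(X)^* .
$$
\item[(v)] If $T$ is a $\Gamma$-tuple such that $\|P(T)\|\le\|P(W)\|$ for all square matrices $P$ of polynomials, then $\sum_{|\alpha|\le N}a_\alpha T_\alpha T_\alpha^*\ge0$ for every $N$.
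\end{enumerate}
\end{theorem}

\begin{proof}
The implications (i)$\implies$(ii) and (iv)$\implies$(v) are immediate.

We prove that (ii)$\implies$(iii). Fix $N$ and consider the functional $\varphi_N:=\sum_{|\gamma|\le N}a_\gamma\ell_{\gamma,\gamma}$ on $\cV_N$. By (ii) and Propositions \ref{single} and \ref{realize},
\begin{equation}\label{phi}
\varphi_N(G)\ge0\quad\text{for every positive }G\in\cE_N .
\end{equation}
The subspace $\cE_N$ contains an interior point of the positive cone. Indeed, let $G^\omega$ be the Gram matrix of the indicator functions of the sets $\{\delta:\beta\le\delta\le\omega\}$, where $\beta\le\omega$. When ordered by length, these functions form a unitriangular system, so $G^\omega$ is positive definite. If $\beta\le\gamma$, the set for $\gamma$ is contained in the set for $\beta$, so $G^\omega_{\beta,\gamma}=G^\omega_{\gamma,\gamma}$. Thus $G\in\cE_N$.

By Krein's theorem, there is a functional $\psi$ on $\cV_N$ which is nonnegative on the positive cone and agrees with $\varphi_N$ on $\cE_N$. As $\cE_N$ is the common kernel of the functionals $\ell_{\beta,\gamma}-\ell_{\gamma,\gamma}$, we can write
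$$
\psi-\varphi_N=\sum_{\beta<\gamma,\ |\gamma|\le N}\lambda_{\beta,\gamma}(\ell_{\beta,\gamma}-\ell_{\gamma,\gamma})
$$
with real coefficients. Define $\lambda_{\gamma,\gamma}$ by \eqref{col}. Then $\psi=\sum_{\beta\le\gamma}\lambda_{\beta,\gamma}\ell_{\beta,\gamma}$. If the only nonzero block of $G$ is $G^\omega=[t_\beta t_\gamma]$, then $\psi(G)=q_\omega(t)$. We have therefore solved \eqref{col} and \eqref{form} for $|\gamma|,|\omega|\le N$.

These solutions satisfy bounds independent of $N$. Taking $t$ supported on $\{\beta,\gamma\}$ in $q_\gamma(t)\ge0$, we find that the diagonal entries are nonnegative and that
$$
\lambda_{\beta,\gamma}^2\le4b_{\beta^{-1}\gamma}\lambda_{\beta,\beta}\lambda_{\gamma,\gamma},\qquad\beta<\gamma .
$$
Together with \eqref{col}, this yields
$$
\lambda_{\gamma,\gamma}\le|a_\gamma|+2\lambda_{\gamma,\gamma}^{1/2}\sum_{\beta<\gamma}\big(b_{\beta^{-1}\gamma}\lambda_{\beta,\beta}\big)^{1/2}.
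$$
Induction on $|\gamma|$ bounds $\lambda_{\gamma,\gamma}$, and hence each $\lambda_{\beta,\gamma}$, by a constant depending only on $f$, $g$, and $\gamma$. So a subsequence of the solutions converges entrywise as $N\to\infty$. Each condition in (iii) involves finitely many entries, and therefore holds for the limit.

Next, we prove that (iii)$\implies$(iv). Consider the matrix $H$ and the row $R$, indexed by $\Gamma_N$, given by
$$
H_{\beta,\gamma}:=\begin{cases}\lambda_{\beta,\gamma}Z_{\beta^{-1}\gamma},&\beta\le\gamma,\\0,&\text{otherwise},\end{cases}
\qquad R_\beta:=Z_\beta .
$$
By \eqref{col}, $R(X)H(X)R(X)^*=\sum_{|\gamma|\le N}a_\gamma X_\gamma X_\gamma^*$. This operator is self-adjoint, so it also equals $R(X)(\re H(X))R(X)^*$.

We claim that $\re H(W)\ge0$. Let $y=(y_\beta)_{\beta\in\Gamma_N}$ be a column of polynomial vectors in $\cF$, and write $y_\beta=\sum_\tau\eta_\beta^{\beta\tau}k_\tau$ with scalar coefficients. Put $\eta_\beta^\omega:=0$ for $|\beta|>N$. By \eqref{back},
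$$
\langle H(W)y,y\rangle=\sum_{\beta\le\gamma,\ |\gamma|\le N}\lambda_{\beta,\gamma}\langle y_\gamma,W_{\beta^{-1}\gamma}^*y_\beta\rangle
=\sum_\omega\ \sum_{\beta\le\gamma\le\omega}\lambda_{\beta,\gamma}b_{\gamma^{-1}\omega}\,\eta_\gamma^\omega\,\overline{\eta_\beta^\omega}.
$$
The real part is $\sum_\omega\big(q_\omega(\re\eta^\omega)+q_\omega(\im\eta^\omega)\big)\ge0$, and the claim follows by density.

The matrix $I+H$ is triangular, with constant diagonal entries $1+\lambda_{\gamma,\gamma}\ge1$. Hence its inverse has polynomial entries. Set $\Phi:=(I+H)^{-1}(I-H)$ and $Q:=\frac12R(I+H)$. For every $\Gamma$-tuple $X$,
$$
I-\Phi(X)\Phi(X)^*=4(I+H(X))^{-1}\big(\re H(X)\big)(I+H(X)^*)^{-1}.
$$
Taking $X=W$ gives $\|\Phi(W)\|\le1$. Multiplying by $Q(X)$ on the left and by $Q(X)^*$ on the right gives the identity in (iv).

Finally, assume (v). Let $u$ be the profile of an invariant subspace $\cM$ determined by a polynomial vector $x$. The tuple $T=W|_\cM$ satisfies the hypothesis of (v), and $u_\alpha=\|T_\alpha^*P_\cM x\|^2$ by \eqref{restr}. Choosing $N$ so that $u$ is supported in $\Gamma_N$, we get $\langle g^{-1},u\rangle\ge0$. Proposition \ref{single} now gives (i).
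\end{proof}

A family $\lambda$ as in (iii) will be called a {\it certificate} for $(f,g)$.

\begin{remark}
If $g^{-1}$ is a polynomial of degree $D$, a certificate remains one when the entries with $|\gamma|>D$ are replaced by zero, since this amounts to setting some variables in $q_\omega$ equal to zero. In this case the criterion involves finitely many unknowns.
\end{remark}

\section{Regular domains and radial weights}

In this section, we derive Popescu's theorem and its converse, and put the criterion in closed form for several classes of weights.

Let $\cC_f$ be the smallest convex cone of real series which is closed under coefficientwise convergence and contains all the series
$$
Z_\beta(1-\theta),\quad\text{where }\beta\in\Gamma,\quad\theta\ge0,\quad\theta_{g_0}=0,\quad(1-\theta)f\ge0 .
$$
In particular, $g^{-1}\in\cC_f$ if there is a regular series $h$ with $h^{-1}f\ge0$ and $g^{-1}h\ge0$, because $g^{-1}=(g^{-1}h)h^{-1}$. Such an $h$ is the analogue of the intermediate complete Pick kernel in \cite{CHS}, \cite{LMT}.

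\begin{proposition}\label{tests}
The following statements hold.
\begin{enumerate}
\item[(i)] If $g^{-1}\in\cC_f$, then $(f,g)$ is a Beurling pair.
\item[(ii)] If $(f,g)$ is a $1$-Beurling pair, then $g^{-1}\sum_\tau b_{\tau\beta}Z_\tau\ge0$ for every $\beta\in\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\theta$ be as in the definition of $\cC_f$. By \eqref{back} and density, $\sum\theta_\alpha\|W_\alpha^*y\|^2\le\|y\|^2$ for all $y$. Taking $y=P_\cM W_\beta^*x$ and using \eqref{restr}, we see that every profile satisfies $\sum_\alpha\theta_\alpha u_{\beta\alpha}\le u_\beta$. Hence $\langle p,u\rangle\ge0$ for all $p\in\cC_f$, and (i) follows from Proposition \ref{single}.

For (ii), let $\cM$ be the closed span of $\{e_{\tau\beta}:\tau\in\Gamma\}$, and let $x=k_{\gamma\beta}$. Then $u_\alpha=b_{\tau\beta}$ if $\gamma=\alpha\tau$, and $u_\alpha=0$ if $\alpha\not\le\gamma$. Thus $\langle g^{-1},u\rangle$ is the coefficient of $Z_\gamma$ in the series under consideration.
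\end{proof}

\begin{corollary}\label{reg}
The following statements hold.
\begin{enumerate}
\item[(i)] If $f$ or $g$ is regular, then $(f,g)$ is a Beurling pair if and only if $g^{-1}f\ge0$.
\item[(ii)] If $(f,f)$ is a $1$-Beurling pair, then $f$ is regular. If $f$ is regular, then $(f,f)$ is a Beurling pair.
\item[(iii)] Let $h$ be regular with $h^{-1}f\ge0$. Suppose there is a sequence $\beta_j\in\Gamma$ such that $b_{\tau\beta_j}/b_{\beta_j}\to h_\tau$ for every $\tau$. Then $(f,g)$ is a Beurling pair if and only if $g^{-1}h\ge0$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i) and (iii), sufficiency follows from Proposition \ref{tests}(i), with $h=f$ or $h=g$ in the first case. Necessity follows from Proposition \ref{tests}(ii), on taking $\beta=g_0$ in the first case, and on dividing by $b_{\beta_j}$ and passing to the limit in the second.

For (ii), let $g=f$, $\cM=\{e_{g_0}\}^\perp$, and $x=k_\omega$ with $\omega\neq g_0$. Then $\langle f^{-1},u\rangle=\sum_{\alpha<\omega}a_\alpha b_{\alpha^{-1}\omega}=-a_\omega$, so the $1$-Beurling property forces regularity. The other assertion is a case of (i).
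\end{proof}

Item (ii) is the counterpart of a theorem of McCullough and Trent \cite{MTr}. To compare (i) with \cite{Po4}, let $f$ and $g$ be admissible. By \cite[Theorem 2.2]{Po4}, the inclusion $\cD^{pure}_{f^{-1}}\subset\cD^{pure}_{g^{-1}}$ holds exactly when there is an isometry $U:\cF\to\cF\otimes\cD$ with $UW_i^*=V_i^*U$, that is, when $\cF$ itself is $g$-representable. By Proposition \ref{single} and \eqref{back}, this means that $g^{-1}f\ge0$. So (i) contains \cite[Theorem 2.4]{Po4}, and the inclusion assumed there is necessary for every Beurling pair. With $\theta=1-g^{-1}$, the certificate behind that theorem has the nonzero entries
$$
\lambda_{g_0,g_0}=1,\qquad\lambda_{g_0,\gamma}=-2\theta_\gamma,\qquad\lambda_{\gamma,\gamma}=\theta_\gamma\qquad(\gamma\ne g_0).
$$

\begin{example}
Let $\Gamma=\FF_n^+$ and $\phi_s:=(1-Z_1-\cdots-Z_n)^{-s}$, $s>0$. For $s\le1$ this series is regular. For $s\ge1$, Corollary \ref{reg}(iii) applies with $h=\phi_1$ and $\beta_j=g_1^j$. Therefore $(\phi_s,g)$ is a Beurling pair if and only if $g^{-1}\phi_{\min(s,1)}\ge0$. In particular, $(\phi_s,\phi_t)$ is a Beurling pair if and only if $t\le\min(s,1)$. For related commutative results, see \cite{LMT}, \cite{GLTZ}.
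\end{example}

\begin{theorem}\label{radial}
Let $f$ and $g$ be weight series in one variable, and let $n\ge1$. Put $\tilde f:=f(Z_1+\cdots+Z_n)$ and $\tilde g:=g(Z_1+\cdots+Z_n)$. The following statements are equivalent.
\begin{enumerate}
\item[(i)] $(f,g)$ is a Beurling pair over $\ZZ_+$.
\item[(ii)] $(\tilde f,\tilde g)$ is a Beurling pair over $\FF_n^+$.
\item[(iii)] $(\tilde f,\tilde g)$ is a Beurling pair over $\ZZ_+^n$.
\end{enumerate}
\end{theorem}

\begin{proof}
In $\FF_n^+$, the length identifies $\{\beta:\beta\le\omega\}$ with $\{0,\ldots,|\omega|\}$. So a certificate $(\lambda_{j,k})$ for (i) gives the certificate $\lambda_{\beta,\gamma}:=\lambda_{|\beta|,|\gamma|}$ for (ii). A certificate for (iii), restricted to the powers of $g_1$, is a certificate for (i).

It remains to prove that (ii)$\implies$(iii). Let $\pi:\FF_n^+\to\ZZ_+^n$ be the quotient map. The commutative coefficients of $\tilde f$ and $\tilde g^{-1}$ are the sums of the free ones over the fibers of $\pi$. Hence $k_\nu\mapsto\sum_{\pi(\alpha)=\nu}k_\alpha$ defines an isometry, and by \eqref{back} it intertwines the adjoints of the commutative and free models of $\tilde f$. It follows that a commuting tuple $T$ satisfying the hypothesis of Theorem \ref{main}(v) for the commutative model satisfies it for the free model. The conclusions of Theorem \ref{main}(v) for $T$ are the same in the two cases.
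\end{proof}

Thus, for the unitarily invariant kernels $f(\langle z,w\rangle)$ and $g(\langle z,w\rangle)$, the Beurling theorem for shift-invariant subspaces holds in every dimension or in none. No row contractivity of the shift is needed.

\section{Beurling pairs not arising from regular domains}

The goal of this section is to show that the converse of Proposition \ref{tests}(i) is false. For $n=1$, the space associated with $f$ below is the Hardy space with an equivalent norm.

\begin{theorem}\label{cubic}
Let $\Gamma=\FF_n^+$, $n\ge1$, and $Z:=Z_1+\cdots+Z_n$. Define
$$
f:=1+Z+Z^2+\tfrac12\sum_{k\ge3}Z^k,\qquad g^{-1}:=1-\tfrac{49}{100}Z+\tfrac3{100}Z^2-\tfrac3{100}Z^3 .
$$
Then $f$ and $g$ are admissible and $(f,g)$ is a Beurling pair, but $g^{-1}\notin\cC_f$.
\end{theorem}

\begin{proof}
The series $f^{-1}=(1-Z)(1-\frac12Z^3)^{-1}$ has summable coefficients as a series in $Z$, and $\|\sum_{|\alpha|=k}W_\alpha W_\alpha^*\|\le2$ for all $k$. So $f$ is admissible. The coefficients of $g=\sum c_kZ^k$ satisfy
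$$
100c_k=49c_{k-1}-3c_{k-2}+3c_{k-3},\qquad k\ge1,
$$
where $c_j=0$ for $j<0$. By induction, $c_k\ge c_{k-1}/4>0$. Thus $g$ is a weight series, and it is admissible because $g^{-1}$ is a polynomial.

By Theorem \ref{radial}, it suffices to find a certificate for $n=1$. Let
$$
100\,(\lambda_{j,k})_{0\le j\le k\le3}=\begin{pmatrix}100&-98&-4&0\\&49&0&0\\&&7&-6\\&&&3\end{pmatrix},
$$
and let all other entries be zero. The column sums are $100,-49,3,-3$, as required by \eqref{col}. With the convention $b_j=0$ for $j<0$, the form \eqref{form} for the word of length $r$ is given by
$$
100q_r(t)=49b_{r-1}(t_0-t_1)^2+3b_{r-3}(t_2-t_3)^2+A_rt_0^2-B_rt_0t_2+C_rt_2^2,
$$
where $A_r=100b_r-49b_{r-1}$, $B_r=4b_{r-2}$, and $C_r=7b_{r-2}-3b_{r-3}$. Their values are
$$
\begin{array}{c|ccccccc}
r&0&1&2&3&4&5&\ge6\\\hline
A_r&100&51&51&1&51/2&51/2&51/2\\
B_r&0&0&4&4&4&2&2\\
C_r&0&0&7&4&4&1/2&2
\end{array}
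$$
In each case $B_r^2\le4A_rC_r$. Hence $(f,g)$ is a Beurling pair.

Now let $v$ take the values $1,2,1,2$ at $g_0,g_1,g_1^2,g_1^3$, respectively, and vanish at all other words. Let $\theta$ be as in the definition of $\cC_f$. The coefficient of $Z_1^3$ in $(1-\theta)f$ is nonnegative, so $\theta_{g_1}+\theta_{g_1^2}+\theta_{g_1^3}\le\frac12$. If $v_\beta\neq0$, it follows that
$$
\langle Z_\beta(1-\theta),v\rangle\ge1-2(\theta_{g_1}+\theta_{g_1^2}+\theta_{g_1^3})\ge0 .
$$
If $v_\beta=0$, the left side is zero. Therefore $\langle p,v\rangle\ge0$ for all $p\in\cC_f$. On the other hand, $\langle g^{-1},v\rangle=(100-98+3-6)/100<0$.
\end{proof}

\section{Multiplicity in the Beurling theorem}

By Theorem \ref{main}, a pair which is $m$-Beurling for every finite $m$ is a Beurling pair. In this section, we show that a single $m$ suffices when the degree of $g^{-1}$ is bounded, and that no single $m$ suffices in general.

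\begin{proposition}
Suppose that $g^{-1}$ is a polynomial of degree $D$, and let $m$ be the number of pairs $\beta\le\gamma$ in $\Gamma_D$. If $(f,g)$ is $m$-Beurling, then it is a Beurling pair.
\end{proposition}

\begin{proof}
Suppose that $(f,g)$ is not a Beurling pair. The proof of Theorem \ref{main} derives (iii) from \eqref{phi} alone, so there are $N$ and a positive $G\in\cE_N$ with $\varphi_N(G)<0$. Replace by zero the rows and columns of all the blocks $G^\omega$ whose indices have length greater than $D$. This preserves positivity, membership in $\cE_N$, and the value of $\varphi_N$.

Write $G$ as a sum of positive families, each having a single nonzero block, of rank one. By Carath\'eodory's theorem for cones in $\RR^m$, a nonnegative combination $G'$ of at most $m$ of them gives the same values as $G$ to all the functionals $\ell_{\beta,\gamma}$ with $|\gamma|\le D$. The other functionals $\ell_{\beta,\gamma}$ vanish at $G'$. So $G'\in\cE_N$ and $\varphi_N(G')<0$. By Propositions \ref{realize} and \ref{single}, the pair is not $m$-Beurling.
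\end{proof}

\begin{theorem}\label{mult}
Let $m,n\ge1$ and $\Gamma=\FF_n^+$. There are admissible series $f$ and $g$, with $g^{-1}$ a polynomial, such that every invariant subspace of $F^2(H_n)\otimes\CC^m$ is $g$-representable, while for some finite $m'>m$ an invariant subspace of finite codimension in $F^2(H_n)\otimes\CC^{m'}$ is not.
\end{theorem}

\begin{proof}
We first construct $f$. Put $q:=2m$, $L:=q^2$, and
$$
E:=\{2s:\ 0\le s<q\}\cup\{2qs:\ 1\le s\le q\}.
$$
Then $m|E|=L$, and each of the numbers $2,4,\ldots,2L$ is a difference of two elements of $E$. For $k\geq0$, let $b_k:=2^{-|\{d\in E:\,d<k\}|}$. For a word $\omega$, set $b_\omega:=b_k$, where $k$ is the largest integer such that $\omega$ ends with $g_1^k$. Then
$$
f=(1-Z_1-\cdots-Z_n)^{-1}\Big(1-\sum_{d\in E}(b_d-b_{d+1})Z_1^{d+1}\Big).
$$
Since $\sum_{d\in E}(b_d-b_{d+1})<1$, the coefficients of $f^{-1}$ are absolutely summable. Also, $\|W_\alpha\|^2\le2^{|E|}$ for all $\alpha$. Hence $f$ is admissible.

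The ratio $b_\omega/b_{g_i\omega}$ equals $2$ if $g_i\omega=g_1^{d+1}$ with $d\in E$, and equals $1$ otherwise. Let $\Pi$ be the projection of $\cF\otimes\CC^m$ onto $\Span\{e_{g_1^{d+1}}:d\in E\}\otimes\CC^m$, which has rank $L$. We obtain
\begin{equation}\label{gap}
\tfrac12W_1W_1^*+\sum_{i\ge2}W_iW_i^*\le I,\qquad I-\tfrac12W_1W_1^*\ge\tfrac12(I-\Pi).
\end{equation}
For a profile $u$, abbreviate $u_k:=u_{g_1^k}$ and put
$$
\Delta(u):=\sum_{j=0}^L\big(u_{2j}-\tfrac12u_{2j+1}\big).
$$

{\it Step 1. For every $\delta>0$, there is $C>0$ such that}
\begin{equation}\label{small}
u_{2L}\le\delta u_0+C\Delta(u)
\end{equation}
{\it for all profiles of all invariant subspaces of $\cF\otimes\CC^m$.}

Let $u$ be determined by $\cM$ and $x$, and put $T:=W_1|_\cM$ and $y:=P_\cM x$. Then $u_k=\|T^{*k}y\|^2$ and $\|T\|\le\sqrt2$. By \eqref{gap},
$$
\sum_{j=0}^L\|(I-\Pi)T^{*2j}y\|^2\le2\Delta(u).
$$
The $L+1$ vectors $\Pi T^{*2j}y$ are linearly dependent. So there is a polynomial $p(z)=\sum_{j=0}^Lp_jz^{2j}$ with $\sum|p_j|^2=1$ and $\Pi p(T^*)y=0$. For $r:=2+\max E$, we have $W_1^{*r}\Pi=0$, and hence $T^{*r}y=P_\cM W_1^{*r}(I-\Pi)y$. Consequently,
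$$
\|p(T^*)y\|^2\le2\Delta(u),\qquad\|T^{*r}y\|^2\le2^{r+1}\Delta(u).
$$
If the assertion were false, there would be a sequence of such data $T_\nu$, $y_\nu$, $p_\nu$, $u^\nu$ with $\|y_\nu\|=1$, $u^\nu_{2L}>\delta$, and $\Delta(u^\nu)\to0$. Passing to a subsequence, we may assume that $p_\nu\to p\neq0$. Then $p(T_\nu^*)y_\nu\to0$ and $T_\nu^{*r}y_\nu\to0$. The greatest common divisor of $p$ and $z^r$ is a power of $z$ of degree at most $2L$, so $z^{2L}$ belongs to the ideal which they generate. Therefore $T_\nu^{*2L}y_\nu\to0$, a contradiction.

{\it Step 2. Some invariant subspace of finite codimension and finite multiplicity has a profile $w$, supported on the powers of $g_1$, such that}
\begin{equation}\label{extreme}
w_{2j+1}=2w_{2j}\quad(0\le j\le L),\qquad w_{2L}>0 .
\end{equation}

For $0\le i<j\le L$, choose $r_{ij}\in(2i+1+E)\cap(2j+1+E)$. This is possible because $2(j-i)\in E-E$. Take orthonormal vectors $v_{ij}$, $i<j$, in a real Hilbert space, and real numbers $t_{ij}$ to be determined. For $0\le j\le L$, define a sequence $\zeta_j=(\zeta_j^r)_{r\ge0}$ by
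$$
\zeta_j^r:=\sum_{i<j,\ r_{ij}=r}v_{ij}+\sum_{l>j,\ r_{jl}=r}t_{jl}v_{jl}.
$$
It is supported on $2j+1+E$. Put $S_{ij}:=\sum_{r\ge2j}b_{r-2j}\langle\zeta_i^r,\zeta_j^r\rangle$ for $i\le j$. Then $S_{ij}=b_{r_{ij}-2j}\,t_{ij}$ for $i<j$, whereas $S_{jj}$ depends only on the numbers $t_{jl}$ with $l>j$. Proceeding downward from $j=L$, we can therefore choose the $t_{ij}$ so that $S_{ij}=S_{jj}$ for all $i<j$. Note that $S_{LL}>0$.

Set $\eta_{2j}=\eta_{2j+1}:=\zeta_j$ for $0\le j\le L$, and $\eta_k:=0$ for $k>2L+1$. Let $N:=2L+1+\max E$. For $r\le N$, let $G^{g_1^r}$ be the Gram matrix of $\eta_0^r,\ldots,\eta_r^r$, and let all the other blocks of $G$ be zero. On the support of $\zeta_j$, we have $b_{r-2j-1}=2b_{r-2j}$. Hence, for $0\le j\le L$,
$$
\ell_{g_1^k,\,g_1^{2j}}(G)=S_{jj}\quad(k\le2j),\qquad\ell_{g_1^k,\,g_1^{2j+1}}(G)=2S_{jj}\quad(k\le2j+1).
$$
All the other numbers $\ell_{\beta,\gamma}(G)$ vanish. So $G$ is a positive element of $\cE_N$, and Proposition \ref{realize} provides $w$.

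{\it Step 3. Construction of $g$.}

Choose $\delta>0$ with $\delta w_0<w_{2L}$, and let $C$ be as in Step 1. For $\varepsilon>0$, put
$$
p_\varepsilon(z):=1-\tfrac z2+\varepsilon\Big(\delta-z^{2L}+C\big(1-\tfrac z2\big)\sum_{j=0}^Lz^{2j}\Big),\qquad
g^{-1}:=\frac{p_\varepsilon(Z_1)-Z_2-\cdots-Z_n}{p_\varepsilon(0)} .
$$
For every profile $u$,
$$
p_\varepsilon(0)\langle g^{-1},u\rangle=\Big(u_0-\tfrac12u_1-\sum_{i\ge2}u_{g_i}\Big)+\varepsilon\big(\delta u_0+C\Delta(u)-u_{2L}\big).
$$
In multiplicity $m$, both terms are nonnegative, by \eqref{gap} and \eqref{small}. For $u=w$, relation \eqref{extreme} shows that the right side equals $\varepsilon(\delta w_0-w_{2L})<0$. By Proposition \ref{single}, the theorem follows once we show that $g$ is an admissible weight series for small $\varepsilon$.

By the implicit function theorem, $p_\varepsilon$ has a real zero $1/\rho$, with $\rho\to\frac12$ as $\varepsilon\to0$. Write $p_\varepsilon(z)=(1-\rho z)s_\varepsilon(z)$. The polynomials $s_\varepsilon$ have bounded degree and tend to $1$. Hence $1/s_\varepsilon(z/\rho)=\sum d_kz^k$ tends to $1$ in the $\ell^1$ norm of the coefficients. The coefficients of $1/p_\varepsilon=\sum h_kz^k$ are $h_k=\rho^k(d_0+\cdots+d_k)$, so $\frac12\rho^k\le h_k\le2\rho^k$ for all $k$ when $\varepsilon$ is small.

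Expanding $g$ as a geometric series, we find that its coefficient at the word $g_1^{j_0}g_{i_1}g_1^{j_1}\cdots g_{i_l}g_1^{j_l}$, where $i_1,\ldots,i_l\ge2$, is $p_\varepsilon(0)h_{j_0}\cdots h_{j_l}$. Thus all $c_\alpha$ are positive, and the ratios $c_{g_i\alpha}/c_\alpha$ are bounded above and away from zero. Since $g^{-1}$ is a polynomial, $g$ is admissible. This completes the proof.
\end{proof}

\end{document}
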